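\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cN}{\mathcal{N}}

\title{Exact relation and selection rules for the threshold cusps\\ of isospin partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the cusps at the thresholds of an isospin multiplet constrain one another. For $\Lambda N$-$\Sigma N$ scattering with a constant $K$-matrix, we derive a relation between the two cusp slopes which holds to all orders in the threshold splitting $\Delta$, for any background and any number of open partial waves. It gives the complete list of allowed pairs of cusp types and a selection rule: for an $I=3/2$ scattering length between $0$ and $1.1$ fm, a peak at the $\Sigma^+n$ threshold can be followed by a dip at the $\Sigma^0p$ threshold only if $|a_{1/2}|>3.2$ fm. This bound is optimal. For a weakly split multiplet of any size, peaks and dips never coexist, even after summing over spins and including short-range isospin violation. With one open wave, the cusp types differ for a fraction of background phases proportional to $\Delta^{1/4}$.
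\end{abstract}

\section{Introduction}

Much of our knowledge of near-threshold hadrons comes from line shapes, on which every $s$-wave threshold leaves a square-root cusp~\cite{Wigner,Meyerhof,Badalyan,Guo,DGZ,ZG}. Mass differences split the threshold of an isospin multiplet, and one cusp turns into several~\cite{BazOkun,DalitzTuan}. The $\Sigma^+n$ and $\Sigma^0p$ cusps in the $\Lambda p$ system are a standard case. They have been calculated with potential models~\cite{HM} and with a constant $K$-matrix~\cite{YJ}. The amplification of isospin breaking by coupled-channel dynamics is discussed in Ref.~\cite{Amplified}.

Sone and Hyodo~\cite{SH1,SH2} showed that the slopes of these two cusps have the ratio $2:1$ when the splitting $\Delta$ tends to zero, so that the cusps are of the same type if the corrections are small. The closest work to ours is that of Sone, Ichikawa and Hyodo~\cite{SIH}. It expresses each slope through the $K$-matrix elements of three $s$-wave channels, restricts the lower cusp to two types, and shows by example that isospin breaking can change the type, although with extreme parameters.

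Here we find the relation between the slopes at finite $\Delta$, and decide exactly which combinations of types can occur. We allow several open partial waves, as the ${}^3S_1$-${}^3D_1$ coupling in $\Lambda p$ requires. The elimination of channels and the threshold expansion that we use are standard~\cite{Badalyan,DalitzTuan}. The statements labeled (A)--(F) are, to our knowledge, new.

\section{Formulation}\label{sec:form}

Channel 1 is the two-body state whose elastic scattering is observed. Channels $j=2,\dots,N$ are the $n=N-1$ charge states of a multiplet, with thresholds $E_2<\dots<E_N$ and reduced masses $\mu_j$. We fix a spin-parity in which the multiplet is in an $s$ wave. Channel 1 may have any number $m$ of partial waves with this spin-parity. The Coulomb force is neglected. We put $z_j=ip_j(E)$, so that $z_j=-\kappa_j(E)<0$ below threshold, and $Z=\mathrm{diag}(z_2,\dots,z_N)$.

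Channel 1 has a definite isospin $I$. It couples only to the unit vector $e$ of Clebsch-Gordan coefficients, and we assume that all $e_j\ne0$. With $\sqrt{p_1}$ absorbed in the open rows and columns, the isospin-symmetric $K$-matrix and the amplitude are given by
\begin{align}
K=\begin{pmatrix}K_o& k\,e^T\\ e\,k^T& K_I\,ee^T-C\end{pmatrix},\qquad
T=K+K\begin{pmatrix}i&0\\0&Z\end{pmatrix}T .
\label{eq:K}
\end{align}
Here $K_o$ is real and symmetric, and $0\neq k\in\mathbb R^m$. The real symmetric matrix $C$, with $Ce=0$, contains the scattering lengths of the other isospins. As in Refs.~\cite{SH1,SIH}, $K$ and $p_1$ are constants unless stated otherwise.

\paragraph{Cross section.}
Let $U=(1-iK_o)^{-1}$ and $h=Uk$. The open row of Eq.~\eqref{eq:K} gives $T_{oo}=UK_o+h\,e^TZ\,T_{co}$, where $c$ labels the multiplet. Inserting this in the other row gives $(1+AZ)T_{co}=e\,h^T$, with
\begin{align}
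A=a\,ee^T+C,\qquad a=-K_I-i\,k^TUk .
\end{align}
Thus $a$ is the scattering length of isospin $I$, and $\gamma\equiv-\Im a=k^T(1+K_o^2)^{-1}k=h^\dagger h>0$. We define
\begin{align}
t=(1+AZ)^{-1}e,\qquad G=e^TZ\,t,\qquad \zeta=1+2i\gamma G .
\label{eq:zeta}
\end{align}
The $S$-matrix of the open waves is then
\begin{align}
S=1+2iT_{oo}=S_0+(\zeta-1)\,vv^T,\qquad S_0=U(1+iK_o),\qquad v=h/\sqrt\gamma .
\end{align}
We have $v^\dagger v=1$ and $S_0\bar v=v$, where the bar denotes complex conjugation. Therefore $\mathrm{tr}[(S_0-1)^\dagger vv^T]=1-\eta$, with $\eta\equiv v^Tv$.

The contribution to the elastic cross section is $\sigma=(\cN/4)\,\mathrm{tr}[(S-1)^\dagger(S-1)]$, where $\cN=4\pi g/p_1^2$ and $g$ is the spin weight. Completing the square, we obtain
\begin{align}
\sigma(E)=\text{const}+\frac{\cN}{4}\,\bigl|\zeta(E)-\bar\eta\bigr|^2,\qquad |\eta|\le1 .
\label{eq:sigma}
\end{align}
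The curve $\zeta(E)$ depends only on the scattering lengths. Apart from the constant, the whole background enters through the single number $\eta$.

This number can be varied at fixed $a$ and $C$. Indeed, $K_o=\mathrm{diag}(\tan\delta_r)$ and $k_r=\sqrt{\gamma w_r}/\cos\delta_r$, with $w_r\geq0$ and $\sum_r w_r=1$, give $\eta=\sum_rw_re^{2i\delta_r}$, while $K_I$ fixes $\Re a$. Hence $\eta=e^{2i\delta}$ runs over the unit circle for $m=1$, and $\eta$ fills the unit disc for $m\ge2$. The point $\eta=-1$ is reached as a limit.

\paragraph{Slopes.}
Differentiation of Eq.~\eqref{eq:zeta} gives $\partial G/\partial z_j=t_j^2$. From now on, $t_j$ is the $j$-th component of $t$ at $E=E_j$, and $\zeta_j=\zeta(E_j)$. Equation~\eqref{eq:sigma} yields
\begin{align}
\sigma(E)-\sigma(E_j)&=\begin{cases}\Im L_j\;p_j(E)+O(E-E_j),&E>E_j,\\ \Re L_j\;\kappa_j(E)+O(E-E_j),&E<E_j,\end{cases}\nonumber\\
L_j&=i\cN\gamma\,(\eta-\bar\zeta_j)\,t_j^2 .
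\label{eq:L}
\end{align}
For $m=1$, $L_j/[2\sigma(E_j)]$ is the quantity $a_j-b_{11}^{(j)}$ of Ref.~\cite{SH1}. The open quadrant containing $L_j$ defines the type of the cusp:
\begin{center}
\begin{tabular}{lcccc}\hline
type& dip $\sD$& rising step $\sR$& peak $\sP$& falling step $\sF$\\ \hline
$\arg L_j$&$(0,\pi/2)$&$(\pi/2,\pi)$&$(\pi,3\pi/2)$&$(3\pi/2,2\pi)$\\
label in Ref.~\cite{SH1}&(b)&(c)&(a)&(d)\\ \hline
\end{tabular}
\end{center}
At the lowest threshold, the other partners are closed. Eliminating them leaves a real $K$-matrix with $n=1$, for which $\zeta=t=1$ at threshold and $\Im L=\cN\gamma(\Re\eta-1)\le0$. This recovers the known restriction of the lowest cusp to $\sP$ or $\sF$~\cite{SIH}.

\paragraph{Weak splitting.}
Next, we let $E_j=x_j\Delta$ with fixed $x_j$ and small $\Delta$, and relax the assumptions. The cross section is now summed over finitely many spin sectors $s$. In each sector, $K^s(E)$ may be any differentiable real symmetric matrix, isospin violating or not, which differs by at most $M\Delta$ on $[E_2,E_N]$ from a constant matrix $K_0^s$ of the form~\eqref{eq:K}. We assume $\|K_0^s\|\le M$ and $\max_s\gamma_s\ge1/M$ in some fixed units. The estimates below depend only on $M$ and the kinematics, so they are uniform in the backgrounds $\eta_s$.

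At $Z=0$, the matrix to be inverted in Eq.~\eqref{eq:K} is block triangular with diagonal blocks $1-iK_o$ and $1$. Its inverse is therefore uniformly bounded for small $\Delta$. Since $\partial T_{rr'}/\partial z_j=T_{rj}T_{jr'}$, the slopes are polynomials in $T(E_j)$ and $\bar T(E_j)$. Replacing $K^s(E)$ by $K^s_0$ thus changes them by $O(\Delta)$.

For $K_0^s$, Eq.~\eqref{eq:zeta} gives $t_j=e_j+O(\Delta^{1/2})$ and $G(E_j)=y_j+O(\Delta)$, where
\begin{align}
y_j=-\sum_{l>j}e_l^2\sqrt{2\mu_l(E_l-E_j)}+i\sum_{l<j}e_l^2\sqrt{2\mu_l(E_j-E_l)} .
\end{align}
Both $\Re y_j$ and $\Im y_j$ increase with $j$, in steps bounded below by a positive multiple of $\Delta^{1/2}$. Define
\begin{align}
Y=i\sum_s\cN_s\gamma_s(\eta_s-1),\qquad Q=\sum_s\cN_s\gamma_s^2,\qquad B=-\Im Y .
\end{align}
Because $|\eta_s|\le1$, we have $B\ge\frac12\sum_s\cN_s\gamma_s|\eta_s-1|^2$. The Cauchy-Schwarz inequality then gives $\sum_s\cN_s\gamma_s|\eta_s-1|=O(B^{1/2})$. Summing Eq.~\eqref{eq:L} over the sectors, we find
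\begin{align}
L_j/e_j^2=Y-2Q\,\bar y_j+O\bigl(\Delta+\sqrt{\Delta B}\bigr).
\label{eq:weak}
\end{align}

Suppose that some cusp is $\sD$ or $\sR$, so that $\Im L_j>0$. Since $B$ is bounded, the imaginary part of Eq.~\eqref{eq:weak} forces $B=O(\Delta^{1/2})$. The error term is then $O(\Delta^{3/4})$ at every threshold, which is smaller than the steps of $2Qy_j$. Consequently, $\Re L_j/e_j^2$ decreases and $\Im L_j/e_j^2$ increases with $j$. Each changes sign at most once, and we obtain the following rule.
\begin{quote}
\textbf{(A)} \emph{For $\Delta$ below a bound independent of the backgrounds, either all cusps are $\sP$ or $\sF$, or the types in order of increasing energy are}
\begin{align}
\sF\cdots\sF\;\sP\cdots\sP\;\sR\cdots\sR\qquad\text{or}\qquad \sF\cdots\sF\;\sD\cdots\sD\;\sR\cdots\sR ,
\label{eq:words}
\end{align}
\emph{where blocks may be empty. In particular, a peak and a dip never coexist.}
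\end{quote}
There are $n^2-1$ sequences~\eqref{eq:words} that begin with $\sP$ or $\sF$ and contain $\sD$ or $\sR$. All of them occur in a single sector with $m\ge2$. There $Y$ fills the disc $|Y+i\cN\gamma|\le\cN\gamma$, which contains $Y=\Delta^{1/2}Y_0$ for any $\Im Y_0<0$ once $\Delta$ is small. The two sign changes can thus be placed independently.

\paragraph{Range of backgrounds with unequal types.}
We return to one sector with constant $K$, and take $m=1$. With $\psi_j=\arg t_j^2$ and $\xi_j=\bar\zeta_je^{i\psi_j}$, Eq.~\eqref{eq:L} reads
\begin{align}
\frac{L_j}{\cN\gamma|t_j|^2}=\bigl[\Im\xi_j-\sin(2\delta+\psi_j)\bigr]+i\bigl[\cos(2\delta+\psi_j)-\Re\xi_j\bigr].
\label{eq:m1}
\end{align}
For small $\Delta$, both $\psi_j$ and $\Im\xi_j$ are $O(\Delta^{1/2})$. The real parts therefore share one sign, except within $O(\Delta^{1/2})$ of $2\delta=0,\pi$.

For $j>2$, the imaginary part is positive on an arc of $2\delta$ centered at $-\psi_j$ with half-width $\arccos\Re\xi_j$. Since $\Re\xi_j=1-2\gamma\Im y_j+O(\Delta)$, this half-width is $2\sqrt{\gamma\Im y_j}+O(\Delta^{3/4})$. It is largest for $j=N$. On these arcs the type differs from that of the lowest cusp.
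\begin{quote}
\textbf{(B)} \emph{At fixed scattering lengths, the fraction of $\delta\in[0,\pi)$ for which the cusps are not all of one type is}
\begin{align}
\frac2\pi\sqrt{\gamma\,\Im y_N}+O(\Delta^{1/2}).
\label{eq:quarter}
\end{align}
\end{quote}
The leading term is proportional to $\Delta^{1/4}$, although the slopes themselves change only at order $\Delta^{1/2}$.

\section{$\Lambda N$-$\Sigma N$ scattering}\label{sec:LN}

We now take $\Lambda p$, $\Sigma^+n$ and $\Sigma^0p$ as channels 1, 2 and 3, and keep $\Delta=E_3-E_2$ finite. The spin singlet has $m=1$ and the triplet has $m=2$. We treat one spin at a time with constant $K$. Here $e=(\sqrt2,1)^T/\sqrt3$, $a=a_{1/2}$ and $C=c\,(1-ee^T)$, where $c=a_{3/2}$ is real. Thus
\begin{align}
A=\frac13\begin{pmatrix}2a+c&\sqrt2(a-c)\\ \sqrt2(a-c)&a+2c\end{pmatrix}.
\end{align}
With $\kappa=\sqrt{2\mu_3\Delta}$ and $q=\sqrt{2\mu_2\Delta}$, we have $Z=\mathrm{diag}(0,-\kappa)$ at $E_2$ and $Z=\mathrm{diag}(iq,0)$ at $E_3$. The determinants of $1+AZ$ at these energies are
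\begin{align}
d_2=1-\tfrac13(a+2c)\kappa,\qquad d_3=1+\tfrac i3(2a+c)q .
\end{align}
They satisfy $\Im d_2>0$ and $\Re d_3>1$. Solving $(1+AZ)t=e$ gives
\begin{align}
t_2&=\sqrt{\frac23}\,\frac{1-c\kappa}{d_2},& G(E_2)&=-\frac{\kappa}{3d_2},& \zeta_2&=\frac{\bar d_2}{d_2},\label{eq:th2}\\
t_3&=\sqrt{\frac13}\,\frac{1+icq}{d_3},& G(E_3)&=\frac{2iq}{3d_3},& \zeta_3&=\frac{2-\bar d_3}{d_3}.\label{eq:th3}
\end{align}
In particular, $|\zeta_2|=1$ and $|\zeta_3|<1$. We assume $c\kappa\ne1$, since otherwise the lower cusp disappears.

\paragraph{Relation between the slopes.}
Equations~\eqref{eq:th2} and \eqref{eq:th3} imply
\begin{align}
\zeta_3-\zeta_2=\frac{2i\gamma W}{3d_2d_3},\qquad W=\kappa+iq(2-c\kappa).
\label{eq:W}
\end{align}
By Eq.~\eqref{eq:L}, the background cancels in $L_2/t_2^2-L_3/t_3^2=i\cN\gamma(\bar\zeta_3-\bar\zeta_2)$. This gives the relation we are looking for.
\begin{quote}
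\textbf{(C)} \emph{For every background, every $m$ and every $\Delta$,}
\begin{align}
\frac{d_2^{\,2}}{(1-c\kappa)^2}\,L_2-\frac{2\,d_3^{\,2}}{(1+icq)^2}\,L_3=\frac49\,\cN\gamma^2\,\frac{\bar W}{\bar d_2\,\bar d_3}.
\label{eq:main}
\end{align}
\end{quote}
As $\Delta\to0$, this reduces to the relation $L_2=2L_3$ of Ref.~\cite{SH1}. At finite $\Delta$, the right-hand side is never zero. This additive term does not become small when the slopes do, and it is the origin of (A) and (B).

\paragraph{Allowed pairs of types.}
We introduce the angles
\begin{align}
\omega=\arg W,\qquad \nu=\arctan cq,\qquad\lambda=\omega-\nu,\qquad \chi=\omega+\arg d_2-\arg d_3 ,
\end{align}
using principal values. Let $\ell=i(\eta\zeta_2-1)$. It ranges over the disc $|\ell+i|\le1$ for $m\ge2$, and over its boundary for $m=1$. Equations~\eqref{eq:L} and \eqref{eq:th2}--\eqref{eq:W} become
\begin{align}
L_2&=\cN\gamma|t_2|^2\,\ell,\qquad L_3=\cN\gamma|t_3|^2\,e^{2i(\chi-\lambda)}(\ell-\ell_*),\label{eq:ell}\\
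\ell_*&=i(\zeta_2\bar\zeta_3-1)=\frac{2\gamma\bar W}{3d_2\bar d_3}=|\ell_*|\,e^{-i\chi}.
\end{align}
Since $|\zeta_3|<1$, the point $\ell_*$ lies strictly inside the disc. Hence $\Im\ell_*<0$. As $-\pi<\chi<2\pi$ by definition, it follows that $0<\chi<\pi$.

The diameter from $0$ to $-2i$ divides the disc. The lower cusp is $\sP$ in the left half and $\sF$ in the right half. The type of the upper cusp is fixed by the direction from $\ell_*$ to $\ell$. For $\chi\ne\pi/2$, let $X$ be the type of the half containing $\ell_*$, and $X'$ the other type:
\begin{align}
(X,X')=(\sF,\sP)\ \text{ if }\chi<\pi/2,\qquad (X,X')=(\sP,\sF)\ \text{ if }\chi>\pi/2 .
\end{align}
Let $J$ be the open arc swept by $\arg L_3$ as $\ell$ moves along the diameter. It is the shorter arc between
\begin{align}
\varphi_0=\pi+\chi-2\lambda\qquad\text{and}\qquad \varphi_1=2(\chi-\lambda)+\arg(-2i-\ell_*).
\label{eq:J}
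\end{align}
By Thales' theorem, its length lies strictly between $\pi/2$ and $\pi$, so it meets two or three quadrants.

The half $X$ contains a neighborhood of $\ell_*$, and so provides every direction. By convexity, a ray from $\ell_*$ reaches the open half $X'$, or equivalently its open semicircle, if and only if it crosses the open diameter. Each ray meets the boundary circle exactly once. These three facts give the classification.
\begin{quote}
\textbf{(D)} \emph{Fix $a$ and $c$ with $\chi\ne\pi/2$, and vary the background. The pair $(X',V)$ of lower and upper types occurs if and only if the quadrant $V$ meets $J$. For $m\ge2$, all four pairs $(X,V)$ occur. For $m=1$, $(X,V)$ occurs if and only if $V$ is not contained in $J$.}
\end{quote}
For $m\ge2$, exactly six or seven of the eight conceivable pairs are therefore allowed. For $m=1$, exactly six are allowed, provided that $\varphi_0$ and $\varphi_1$ are not multiples of $\pi/2$. A seventh pair then signals more than one open partial wave. In the borderline case $\chi=\pi/2$, Eq.~\eqref{eq:ell} shows that each lower type corresponds to an open half-plane of $L_3$.

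\paragraph{A peak followed by a dip.}
We now assume
\begin{align}
\pi/4<\lambda<\pi/2 .
\label{eq:hyp}
\end{align}
This is a condition on $c$ alone. It implies $c\kappa<1$, because $c\kappa\geq1$ gives $\omega\le\arctan(q/\kappa)\le\nu$. For $q=\kappa$, it reads $1-\sqrt2<c\kappa<2-\sqrt3$.

Suppose that $2\lambda-\pi/2\le\chi\le\pi/2$ and that the lower cusp is a peak. Then $\arg\ell\in(\pi,3\pi/2)$ and $\arg(-\ell_*)=\pi-\chi\in[\pi/2,\pi)$. These directions differ by less than $\pi$, so $\arg(\ell-\ell_*)\in(\pi-\chi,3\pi/2)$. By Eq.~\eqref{eq:ell},
\begin{align}
\frac\pi2\le\pi+\chi-2\lambda<\arg L_3<\frac{3\pi}2+2(\chi-\lambda)<2\pi ,
\end{align}
and the upper cusp is not a dip.

Conversely, if $\chi>\pi/2$, then $X=\sP$, and (D) gives $(\sP,\sD)$ for $m\ge2$. If $\chi<2\lambda-\pi/2$, then $X'=\sP$ and $0<\varphi_0<\pi/2$, and (D) gives $(\sP,\sD)$ for every $m$.
\begin{quote}
\textbf{(E)} \emph{Under condition~\eqref{eq:hyp} and for $m\ge2$, the pair $(\sP,\sD)$ is forbidden for all backgrounds if and only if}
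\begin{align}
2\lambda-\frac\pi2\le\chi\le\frac\pi2 .
\label{eq:window}
\end{align}
\emph{For $m=1$, Eq.~\eqref{eq:window} also forbids it.}
\end{quote}
The proof of the prohibition did not use $|\eta|\le1$. It therefore applies to any positive sum of squared amplitudes that are affine functions of $\zeta$, because such a sum has the form~\eqref{eq:sigma} with some complex $\eta$. The separate $S\to S$, $S\to D$ and $D\to D$ cross sections are examples.

Finally, we turn Eq.~\eqref{eq:window} into a bound on $|a|$. Put $\theta=\omega-(2\lambda-\pi/2)$, which is smaller than $\omega$, and assume $\theta\ge0$. Define
\begin{align}
a_L=-\frac c2-\frac{3\kappa}{2q^2(2-c\kappa)},\qquad
a_M=-\frac c2+\frac{3\tan\theta}{2q},\qquad
a_R=\frac3\kappa-2c .
\end{align}
Since $(2a_R+c)q/3=\tan\omega$, we have $a_M<a_R$. The condition $\chi\le\pi/2$ is equivalent to $\Re(Wd_2\bar d_3)\ge0$, and multiplying out gives
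\begin{align}
\Re(Wd_2\bar d_3)=\tfrac29\,\kappa q^2(2-c\kappa)\,\Re\bigl[(a_R-a)(\bar a-a_L)\bigr].
\end{align}
Thus $\chi\le\pi/2$ holds exactly when $a$ lies in the closed disc with diameter $[a_L,a_R]$. If moreover $\Re a\le a_M$, then
\begin{align}
\tan\arg d_3=\frac{(2\Re a+c)\,q}{3+2\gamma q}\le\tan\theta .
\end{align}
Together with $\arg d_2>0$, this gives $\chi>\omega-\theta=2\lambda-\pi/2$. Both conditions hold when $|a|\le\min(-a_L,a_M)$.

This radius cannot be enlarged. For $\gamma\to0$ and $\Re a<a_R$, the angle $\chi$ tends to $\omega-\arctan[(2\Re a+c)q/3]$. This function is strictly decreasing, and equals $\pi/2$ at $a_L$ and $2\lambda-\pi/2$ at $a_M$. Equation~\eqref{eq:window} therefore fails just beyond either point.

For $c\ge0$, we have $-a_L\ge3\kappa/(4q^2)$ and $\theta=\pi/2-\omega+2\nu\ge\arctan(\kappa/2q)+2\arctan cq$. Since $\theta<\pi/2$, it follows that $\tan\theta\ge\kappa/(2q)+2cq$, and so $a_M\ge3\kappa/(4q^2)+5c/2$.
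\begin{quote}
\textbf{(F)} \emph{Under condition~\eqref{eq:hyp} with $\theta\ge0$, a peak followed by a dip requires}
\begin{align}
|a_{1/2}|>r(c)\equiv\min(-a_L,a_M).
\label{eq:bound}
\end{align}
\emph{For $m\ge2$ and $r(c)>0$, the bound is optimal. For $c\ge0$, $r(c)\ge3\kappa/(4q^2)$, with equality at $c=0$.}
\end{quote}
In the isospin limit, $G=ip/(1+iap)$ has a pole at $p=i/a$, at a distance $1/(2\mu|a|^2)$ in energy from the threshold. For $c\ge0$ and $\mu_2=\mu_3=\mu$, Eq.~\eqref{eq:bound} makes this distance smaller than $16\Delta/9$. The types of the two cusps alone can thus require a nearby pole, whatever the background.

\section{Numerical results}\label{sec:num}

The numbers in this section are obtained by substitution in the closed formulas above. The physical masses~\cite{PDG} give $\Delta=1.98$ MeV and $q\simeq\kappa=0.231\ \mathrm{fm}^{-1}$. The assumptions of (F) hold for $-0.9\le c\le1.1$ fm. We find $r=2.4$, $3.2$ and $3.6$ fm for $c=-0.25$, $0$ and $0.41$ fm, respectively, and $16\Delta/9=3.5$ MeV.

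First, we consider the example of Ref.~\cite{SH1}, which has $a=-1.0-0.8i$ fm, $c=0$, $m=1$ and $\delta=38.7^\circ$. Equation~\eqref{eq:L} gives $L_j/[2\sigma(E_j)]=-0.65-0.46i$ fm and $-0.26-0.27i$ fm, in agreement with that reference. Both sides of Eq.~\eqref{eq:main} equal $(0.045-0.111i)\,\cN$ fm.

We now vary $\delta$ at the same scattering lengths. Equation~\eqref{eq:m1}, with $\xi_2=1$ and $\xi_3=e^{2i\nu}(2/d_3-1)$, gives the six pairs required by (D):
\begin{center}\small
\begin{tabular}{ccccccc}\hline
$\delta$ (deg)&3.3--13.0&13.0--75.3&75.3--93.3&93.3--151.4&151.4--179.1&179.1--183.3\\ \hline
pair&$(\sP,\sR)$&$(\sP,\sP)$&$(\sP,\sF)$&$(\sF,\sF)$&$(\sF,\sD)$&$(\sF,\sR)$\\ \hline
\end{tabular}
\end{center}
The types differ for 33\% of the phases. The upper cusp is $\sD$ or $\sR$ for the fraction $\pi^{-1}\arccos\Re\xi_3=23\%$, close to the leading term of Eq.~\eqref{eq:quarter}, which is 22\%.

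Unequal types do not need extreme parameters. With $p_1=1.4\ \mathrm{fm}^{-1}$, the choice $\delta=10^\circ$ corresponds to $(C_1,C_2,C_3,C_4)=(0.13,0.76,0.38,0.44)$ fm in the notation of Ref.~\cite{SH1}. It produces a peak followed by a rising step.

Next, we use the three sets of triplet scattering lengths collected in Table~I of Ref.~\cite{YJ}:
\begin{center}
\begin{tabular}{cccccc}\hline
$a_{1/2}$ (fm)&$a_{3/2}$ (fm)&$2\lambda-90^\circ$&$\chi$&$(\sP,\sD)$ for $m=2$&$\pi^{-1}\arccos\Re\xi_3$\\ \hline
$1.68-2.35i$&$-0.25$&$45^\circ$&$65^\circ$&forbidden&0.37\\
$-3.83-3.01i$&$0.29$&$28^\circ$&$94^\circ$&allowed&0.46\\
$2.53-2.64i$&$0.41$&$24^\circ$&$61^\circ$&forbidden&0.38\\ \hline
\end{tabular}
\end{center}
The last column is a lower bound on the fraction of phases with unequal types for $m=1$. The selection rule distinguishes the second set from the other two. For that set, $J$ extends from about $-18^\circ$ to $157^\circ$ and contains the whole dip quadrant. By (D), the pair $(\sP,\sD)$ is then possible only through the ${}^3S_1$-${}^3D_1$ coupling.

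\section{Summary}

We have studied the cusps of isospin partners beyond the limit of vanishing splitting. In Sec.~\ref{sec:form}, the background of any number of open partial waves was reduced to one point of the unit disc. This led to the ordering rule~\eqref{eq:words} for weakly split multiplets and to the $\Delta^{1/4}$ law~\eqref{eq:quarter}. In Sec.~\ref{sec:LN}, we replaced the leading-order ratio $2:1$ by the exact relation~\eqref{eq:main}, classified the pairs of cusp types, and derived the optimal bound~\eqref{eq:bound}. The examples of Sec.~\ref{sec:num} show that unequal types are common for natural parameters.

Statement (A) includes the spin sum and short-range corrections, but requires small $\Delta$. Statements (C)--(F) hold at any $\Delta$ for one spin and a constant isospin-symmetric $K$-matrix, and do not include effective-range corrections. They can be applied to unpolarized data after allowing for the singlet slopes, which Eq.~\eqref{eq:L} bounds by $2\cN\gamma|t_j|^2$ with singlet parameters. Reactions that produce $\Sigma N$ directly with $I=3/2$, such as $K^-d\to\pi^-\Lambda p$, involve an additional amplitude and are not covered.

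\end{document}
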